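\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\charic}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\git}{/\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

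\begin{document}

\title[Discrete covariants and their denominators]
{Invariant theory for Vinberg representations:\\
discrete covariants and their denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher characterised the covariants of genus one models of degree~$5$
by their restrictions to the Hesse family. We prove such a
characterisation for every Vinberg representation, in characteristic
zero and under standard hypotheses in good characteristic, and for
every complex visible polar representation. We also find the exact
common denominator of the discrete covariants. For models of
degree~$5$ the results hold in every characteristic other than~$5$.
In characteristic zero we give the optimal power of the discriminant
by a closed formula in the highest weight, and list the irreducible
representations for which no denominator is needed.
\end{abstract}

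\maketitle

\section{Introduction}
\label{sec:intro}

\begin{defn}
Let $G$ be a connected reductive group over an algebraically closed
field $K$. Let $X$ and $Y$ be finite dimensional rational
representations of $G$, and let $\pi : X \to X \git G$ be the quotient
map.
\begin{enumerate}
\item A {\em covariant} for $Y$ is a $G$-equivariant polynomial map
  $X \to Y$.
\item The {\em null cone} of $X$ is the fibre of $\pi$ containing $0$.
\item $X$ is {\em visible} if each fibre of $\pi$ is a finite union of
  orbits.
\end{enumerate}
\end{defn}

Suppose first that $G = \SL(V) \times \SL(W)$ and
$X = \wedge^2 V \otimes W$, where $\dim V = \dim W = 5$. This is the
space of genus one models of degree $5$. It contains a plane $\fc$,
the Hesse family, whose stabiliser $N \subset G$ is finite. A
covariant is determined by its restriction to $\fc$, and the
restriction is $N$-equivariant. In \cite{F} Fisher calls the
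$N$-equivariant polynomial maps $f : \fc \to Y$ integer weight
discrete covariants. His main result about them
\cite[Theorem~2.6]{F} says that if $\charic K \ne 2,3,5$ then
$\Delta^k f$ extends to a covariant for some $k \ge 0$, where $\Delta$
is the discriminant. He also gives a criterion for a given $f$ to
extend \cite[Theorem~4.4]{F}, and works it out for a number of
representations $Y$. These results are used in \cite{F} to describe
the covering map from a genus one curve to its Jacobian.

The space of genus one models comes from a $\Z/5\Z$-grading of $E_8$
(see \cite{Gross}), and the Hesse family is a Cartan subspace in the
sense of Vinberg \cite{Vin}. We strengthen Fisher's theorem in three
ways.

First we determine which discrete covariants extend, for every Vinberg
representation (stable or not) and every visible polar representation.
The answer is a finite list of divisibility conditions. Each is
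attached to a cocharacter of $G$, and these cocharacters do not depend
on~$Y$. We show by an example that visibility cannot be dropped.

Secondly we find, in the same generality, all invariants $I$ such that
$If$ extends for every discrete covariant $f$. They form a principal
ideal, and we give its generator.

Thirdly we return to models of degree $5$, where we allow
characteristics $2$ and $3$ and compute the least $k = k(Y)$ that
works for all $f$. Suppose that $\charic K = 0$ and that $Y$ is
irreducible, has non-zero covariants, and has Dynkin labels
$m_1,\ldots,m_4$ and $n_1,\ldots,n_4$. Then
\[ k(Y) = \left\lfloor \frac{m_1 + 2m_2 + 2m_3 + m_4
   + n_1 + 2n_2 + 2n_3 + 2n_4 - \eps}{5} \right\rfloor \]
for an explicit $\eps \in \{0,1,2,3\}$.

Apart from \cite{F}, the closest earlier results concern the adjoint
representation of a complex semisimple group. There Broer \cite{Broer}
found the $Y$ for which every discrete covariant extends, and
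Khoroshkin, Nazarov and Vinberg \cite[Theorem~2]{KNV} described the
image of restriction for all $Y$. Both statements follow from ours.
Oda \cite{Oda} proved an analogue of Broer's theorem for symmetric
spaces. Andruskiewitsch and Tirao \cite{AT} described the image by
means of a filtration for spherical representations of rank one. That
discrete covariants extend as rational maps is a statement of
Luna--Richardson type; compare \cite{LR}, \cite{Pan} and
\cite[Proposition~3.2]{F}. Our concern is with the poles. The idea of
detecting them at a singular model, reached from $\fc$ using a torus,
is taken from \cite[Section~4]{F}. To carry it out in general we
combine the usual reduction to rank one with a version of the
transversal slices of Kostant and Slodowy.

The restriction theorem is stated in Section~\ref{sec:discov} and
proved in Section~\ref{sec:frac}. The common denominator is found in
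Section~\ref{sec:denom}. Section~\ref{sec:quintic} treats models of
degree $5$, and Section~\ref{sec:ex} contains further examples.

\section{Discrete covariants}
\label{sec:discov}

We write $\fg$ for the Lie algebra of $G$. In
Sections~\ref{sec:discov}--\ref{sec:denom} we are in one of the
following two cases. In each there is a {\em Cartan subspace}
$\fc \subset X$, and a {\em slice} $X_c \subset X$ for every
$c \in \fc$.

\smallskip
\noindent (V) {\em Vinberg representations.}
Let $\theta$ be an automorphism of order $m \ge 1$ of a connected
reductive group $\widetilde G$ with Lie algebra $\tilde\fg$. We take
$G = (\widetilde G^\theta)^\circ$, and let $X \subset \tilde\fg$ be
the eigenspace of $d\theta$ for a primitive $m$th root of unity. If
$\charic K = p > 0$ we assume, as in \cite{Levy}, that $p$ is odd,
good for $\widetilde G$ and prime to $m$, that the derived group of
$\widetilde G$ is simply connected, and that $\tilde\fg$ has a
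non-degenerate invariant symmetric bilinear form. Here $\fc$ is a
maximal subspace of $X$ consisting of commuting semisimple elements,
and $X_c = \{x \in X : [c,x] = 0\}$.

\smallskip
\noindent (P) {\em Visible polar representations.}
Here $K = \C$, $X$ is visible, and there is a vector $v$ with closed
orbit such that $\fc = \{x \in X : \fg x \subset \fg v\}$ has
dimension $\dim X \git G$. As in \cite[Section~2]{DK} we choose a
Hermitian form on $X$, invariant under a maximal compact subgroup of
$G$, for which each $c \in \fc$ has minimal length in its orbit. We
put $X_c = (\fg c)^\perp$.

\smallskip
Let $N \subset G$ be the stabiliser of $\fc$, let $H$ be its pointwise
stabiliser, and put $\Gamma = N/H$. A {\em reflection} is an element
whose fixed space is a hyperplane. We use the following known facts.

\begin{thm}
\label{thm:known}
\begin{enumerate}
\item The group $\Gamma$ is finite and generated by reflections, and
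  restriction gives an isomorphism $K[X]^G \cong K[\fc]^\Gamma$. The
  closed orbits are those that meet $\fc$. All Cartan subspaces are
  conjugate.
\item The slice $X_c$ is a $G_c$-stable complement to $\fg c$. As a
  representation of $G_c^\circ$ it is again Vinberg, respectively
  polar, with Cartan subspace $\fc$.
\item Let $\NN_c$ be the null cone of $X_c$. The fibre of $\pi$
  through $c$ is $G(c + \NN_c)$. If $g(c+e) = c+e'$ with $g \in G$ and
  $e,e' \in \NN_c$ then $g \in G_c$.
\item The group $G_c^\circ$ has finitely many orbits on $\NN_c$.
\end{enumerate}
In case {\rm (P)} only {\rm (iv)} requires visibility.
\end{thm}

\begin{proof}
For (V) see \cite{Vin}, and \cite{Kaw}, \cite{Levy} in positive
characteristic. The centraliser of $c$ in $\widetilde G$ is a
$\theta$-stable Levi subgroup (see \cite{St}) and inherits our
hypotheses. The null cone consists of the nilpotent elements, and
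(iii) is the Jordan decomposition. For (P), parts (i) and (ii) are in
\cite[Section~2]{DK}. Parts (iii) and (iv) follow from the slice
theorem \cite{Luna}, which identifies the fibre with
$G \times_{G_c} \NN_c$.
\end{proof}

In case (V) the {\em walls} are the kernels of the non-zero weights of
$\fc$ on $\tilde\fg$. In case (P) they are the hyperplanes fixed by
the reflections in $\Gamma$. (For complex Vinberg representations the
two notions agree; see \cite{AS}.)

\begin{lem}
\label{lem:walls}
The group $G_c$ and the slice $X_c$ depend only on the set of walls
containing $c$.
\end{lem}

\begin{proof}
In case (V) the space $\fc$ lies in the Lie algebra of a maximal torus
of $\widetilde G$. The centraliser of $c$ is generated by this torus
and the root subgroups for the roots $\beta$ with $d\beta(c) = 0$. The
lemma follows.

In case (P), conjugacy of Cartan subspaces in $X_c$ gives
$G_c = G_c^\circ N_c$. Theorem~\ref{thm:known}(i) for the slice then
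gives $K[X_c]^{G_c} \cong K[\fc]^{\Gamma_c}$. Comparing linear
invariants we see that $X_c^{G_c}$ has the same dimension as
$\fs = \fc^{\Gamma_c}$. A fixed vector is a closed orbit, so
$X_c^{G_c} \subset \fc$, and hence $X_c^{G_c} = \fs$. Thus $G_c$ is
the pointwise stabiliser of $\fs$. Since $\Gamma_c$ is generated by
reflections (Steinberg's fixed point theorem), $\fs$ is the
intersection of the walls through $c$.

For general $c' \in \fc$ the space $\fg\fc = \fg c'$ has dimension
$\dim G - \dim H$. It contains the orthogonal subspaces $\fg c$ and
$\fg_c \fc \supset \fg_c c'$, of dimensions $\dim G - \dim G_c$ and at
least $\dim G_c - \dim H$. So it is their direct sum, and
\begin{equation}
\label{eq:slice}
X_c = (\fg\fc)^\perp \oplus \fg_c \fc, \qquad
\dim \fg_c\fc = \dim G_c - \dim H.
\end{equation}
Hence $X_c$ depends only on $G_c$.
\end{proof}

If $c$ lies on no wall then $G_c = H$, and we write $A = X_c$ and
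$U = \NN_c$. If $c$ lies on exactly one wall $\fh$ then $G_c$ is the
pointwise stabiliser $G_\fh$ of $\fh$, and we write $X_\fh = X_c$ and
$\NN_\fh = \NN_c$.

\begin{lem}
\label{lem:A}
\begin{enumerate}
\item $U$ is a linear subspace, $A = \fc \oplus U$, and $N$ preserves
  both summands.
\item Every element of $X_\fh$ outside $\fh + \NN_\fh$ is
  $G_\fh^\circ$-conjugate to an element of $(\fc \setminus \fh) + U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Theorem~\ref{thm:known}(i) for the slice $A$, restriction gives
a graded isomorphism $K[A]^{H^\circ} \cong K[\fc]$. So $U$ is cut out
by linear forms that restrict to a basis of $\fc^*$. Since $N$
normalises $H$ it remains to check that $N$ preserves $A$. This is
clear in case (V). In case (P) let $n \in N$ and let $c$ lie on no
wall. Both $c$ and $nc$ have minimal length, so by the Kempf--Ness
theorem $nc = kc$ for some $k$ in the maximal compact subgroup. Then
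$k^{-1}n \in H$ and $nA = kX_c = X_{kc} = A$.

(ii) We apply Theorem~\ref{thm:known}(iii) to the action of
$G_\fh^\circ$ on $X_\fh$. The fibre through $c \in \fh$ is
$c + \NN_\fh$. At $c \in \fc \setminus \fh$ the stabiliser has
identity component $H^\circ$ and the slice is $A$. In case (V) this is
because $\fh$ and $c$ span $\fc$, and in case (P) we also
use~\eqref{eq:slice}. So the fibre through $c$ is $G_\fh^\circ(c+U)$.
\end{proof}

We have $U = 0$ exactly when $X$ is {\em stable}, meaning that its
general orbits are closed.

For each wall $\fh$ let $\alpha_\fh \in \fc^*$ have kernel $\fh$, and
let $\ell_\fh$ be the order of the pointwise stabiliser $\Gamma_\fh$.
We fix a set $\mathcal R$ of representatives for the $\Gamma$-orbits
of walls, and put
\[ \Delta_\fh = \prod_{\fh' \in \Gamma \fh} \alpha_{\fh'}^{\ell_\fh},
   \qquad \Delta = \prod_{\fh \in \mathcal R} \Delta_\fh. \]
Each $\Delta_\fh$ is fixed by all reflections, hence by $\Gamma$, and
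we regard it as an invariant on $X$. Any invariant $I$ satisfies
$I(x_0 + x_1) = I(x_0)$ for $x_0 \in \fc$ and $x_1 \in U$.

\begin{defn}
A {\em discrete covariant} for $Y$ is an $N$-equivariant polynomial
map $f : A \to Y$. Following \cite{F} we say that $f$ {\em is a
covariant} if it is the restriction of one.
\end{defn}

In the stable case the discrete covariants are the
$\Gamma$-equivariant polynomial maps $\fc \to Y^H$. Otherwise a
covariant need not be determined by its restriction to $\fc$, which is
why we use $A$.

\begin{defn}
\label{def:test}
A {\em test} $(\fh,x,\la,d)$ consists of a wall $\fh \in \mathcal R$,
a vector $x = x_0 + x_1$ with $x_0 \in \fc \setminus \fh$ and
$x_1 \in U$, a cocharacter $\la$ of $G_\fh$ and an integer $d \ge 1$,
such that the limit
\[ e = \lim_{t \to 0} t^d \la(t)^{-1} x \]
exists. A discrete covariant $f$ {\em passes} the test if
$\la(t)^{-1} f(c + t^d x)$ is a polynomial in $t$ for all $c \in \fh$.
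A finite set of tests is {\em complete} if the union of the
corresponding sets $G(\fh + e)$ is dense in the hypersurface
$\{\Delta = 0\} \subset X$.
\end{defn}

The sets $G(\fh+e)$ do lie in this hypersurface, since
$\Delta(c+e) = \lim_{t \to 0} \Delta(c + t^d x) = 0$. In the stable
case $f$ passes the test if and only if, for each $j > 0$, its
component of $\la$-weight $j$ is divisible by
$\alpha_\fh^{\lceil j/d \rceil}$.

\begin{thm}
\label{mainthm}
There is a complete set of tests, with one test for each
$\fh \in \mathcal R$ and each irreducible component of $\NN_\fh$.
Given any complete set, any $Y$ and any discrete covariant
$f : A \to Y$, the following are equivalent.
\begin{enumerate}
\item $f$ is a covariant.
\item For every cocharacter $\la$ of $G$ and every morphism
  $a : \Aff^1 \to A$, if $\la(t)^{-1} a(t)$ has a limit as $t \to 0$
  then so does $\la(t)^{-1} f(a(t))$.
\item $f$ passes each test in the complete set.
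\end{enumerate}
\end{thm}

\section{Fractional covariants}
\label{sec:frac}

To prove Theorem~\ref{mainthm} we first extend $f$ to
$X_\Delta = \{\Delta \ne 0\}$, and then study its poles.

\begin{prop}
\label{prop:frac}
Every discrete covariant $f$ agrees on $A_\Delta = A \cap X_\Delta$
with a unique $G$-equivariant morphism $F : X_\Delta \to Y$.
\end{prop}

\begin{proof}
Let $\Phi : G \times A_\Delta \to X_\Delta$ be the action map. It is
surjective by Theorem~\ref{thm:known}(i) and (iii).

We show that $\Phi$ is smooth. The set of $a \in A$ with
$\fg a + A = X$ is open and $H$-stable. By Theorem~\ref{thm:known}(ii)
it contains each $c \in \fc$ lying on no wall. It therefore contains
$c + U$, since $c$ is in the closure of each $H$-orbit in $c+U$.

Next suppose that $g(c+e) = c'+e' \in A_\Delta$ with $c,c' \in \fc$
and $e,e' \in U$. Then $\pi(c) = \pi(c')$, so $c' = nc$ for some
$n \in N$. By Theorem~\ref{thm:known}(iii) we have
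$n^{-1} g \in G_c = H$, and so $g \in N$. Thus the fibres of $\Phi$
are the orbits for the action $n(g,a) = (gn^{-1},na)$ of $N$.

The morphism $(g,a) \mapsto g f(a)$ is constant on these fibres. The
fibre product of $\Phi$ with itself is smooth, hence reduced, so the
two pull-backs of this morphism to it are equal. Faithfully flat
descent now gives $F$.
\end{proof}

\begin{lem}
\label{lem:test}
Let $\fh \in \mathcal R$ and let $Z$ be an irreducible component of
$\NN_\fh$. There is a test $(\fh,x,\la,d)$ whose limit $e$ has dense
$G_\fh^\circ$-orbit in $Z$.
\end{lem}

\begin{proof}
Put $L = G_\fh^\circ$. By Theorem~\ref{thm:known}(iv) there is a dense
orbit $Le$ in $Z$, and it is open in $\NN_\fh$. As $Z$ is a cone this
orbit is stable under non-zero scalars. So the group
$\{(g,s) \in L \times \Gm : ge = se\}$ maps onto $\Gm$, and so does a
maximal torus of it. This gives a cocharacter $\la$ of $L$ and an
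integer $d \ge 1$ with $\la(t) e = t^d e$.

The addition map $\fh \times \NN_\fh \to X_\fh$ is the restriction of
a linear map to a closed cone that meets the kernel only in $0$. It is
therefore finite. It is also injective, since for $c \in \fh$ and
$e' \in \NN_\fh$ the unique closed orbit in the closure of $L(c+e')$
is $\{c\}$. So it is a homeomorphism onto a closed subvariety
$P = \fh + \NN_\fh$. We have $P \ne X_\fh$ because $\Delta$ vanishes
on $P$ but not on $\fc$.

The set $\fh + Le$ is open in $P$ and is an orbit of $\fh \times L$.
So $P$ is smooth at $e$, and $T_e P$ is a proper subspace of $X_\fh$.
We choose a $\la$-eigenvector $v \in X_\fh \setminus T_eP$, say of
weight $d'$. The line $e + Kv$ is not contained in $P$, and so after
rescaling $v$ we have $x = e + v \notin P$. If $d' > 0$ then
$\la(t) x \to 0$ as $t \to 0$, which would put $x$ in
$\NN_\fh \subset P$. Hence $d' \le 0$, and
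\[ t^d \la(t)^{-1} x = e + t^{d-d'} v \to e
   \quad \text{ as } t \to 0. \]
By Lemma~\ref{lem:A}(ii) we may conjugate $x$, $\la$ and $e$ by an
element of $L$ so that $x \in (\fc \setminus \fh) + U$.
\end{proof}

\begin{rem}
In case (V) with $\charic K = 0$ we can take $d = 2$ and obtain $\la$
from a graded $\mathfrak{sl}_2$-triple through $e$ in the centraliser
of $\fh$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We show that the tests in Lemma~\ref{lem:test} form a complete set. A
general fibre of $\pi$ has dimension $\dim X - \dim \fc$ and contains
an orbit of the largest dimension. Every fibre is a finite union of
orbits, and so has dimension at most $\dim X - \dim \fc$. The union of
the fibres through points of $\fc$ that lie on two or more walls
therefore has codimension at least $2$ in $X$. By
Theorem~\ref{thm:known}(iii) the rest of $\{\Delta = 0\}$ is covered
by the sets $G(\fh + \NN_\fh)$ for $\fh \in \mathcal R$. Completeness
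follows.

If $f$ is the restriction of a covariant $F$ then
$\la(t)^{-1} f(a(t)) = F(\la(t)^{-1} a(t))$. So (i) implies (ii).
Taking $a(t) = c + t^d x$ shows that (ii) implies (iii).

Now assume (iii), and let $F$ be as in Proposition~\ref{prop:frac}.
Write $F = R/Q$ in lowest terms, where $R : X \to Y$ is a polynomial
map and $Q$ divides a power of $\Delta$. Since $G$ is connected, $Q$
is a semi-invariant, and so the zero locus of $R$ is $G$-stable.
Suppose that $Q$ is not constant, and let $S$ be an irreducible
component of $\{Q=0\}$. By completeness $S$ is the closure of
$G(\fh+e)$ for one of our tests. Since $R$ does not vanish identically
on $S$, there exists $c \in \fh$, lying on no other wall, with
$R(c+e) \ne 0$.

The curve $\gamma(t) = \la(t)^{-1}(c + t^d x)$ is polynomial in $t$,
has $\gamma(0) = c+e$, and lies in $X_\Delta$ for all but finitely
many $t$. Hence
\[ R(\gamma(t)) = Q(\gamma(t)) \cdot \la(t)^{-1} f(c + t^d x). \]
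By (iii) the right hand side vanishes at $t=0$. This is a
contradiction. So $Q$ is constant and $F$ is a covariant.
\end{proof}

\section{Denominators}
\label{sec:denom}

In this section we assume that none of the $\ell_\fh$ is divisible by
$\charic K$. Then $\Gamma_\fh$ is cyclic and acts faithfully on the
line $K\alpha_\fh$. We fix a complete set of tests. For $y \in Y$ we
write $\wt_\la(y)$ for the largest $\la$-weight occurring in $y$, with
$\wt_\la(0) = -\infty$.

Let $E$ be the space of $H$-equivariant polynomial maps $U \to Y$. It
is finite dimensional, since $H$ has a dense orbit on $U$. The
discrete covariants are the $\Gamma$-invariant elements of
$K[\fc] \otimes E$. For $\fh \in \mathcal R$ we have
$E = \bigoplus E^\fh_{i,r}$, where $i \ge 0$, $0 \le r < \ell_\fh$,
and $E^\fh_{i,r}$ consists of the maps $y$, homogeneous of degree $i$,
for which $\alpha_\fh^r y$ is fixed by $\Gamma_\fh$.

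\begin{defn}
Let $k_\fh(Y)$ be the least integer $k \ge 0$ such that
\begin{equation}
\label{eq:k}
\wt_\la(y(x_1)) \le d\,(\ell_\fh k + i + r)
\end{equation}
for all tests $(\fh,x,\la,d)$ in our set with wall $\fh$, all $i$ and
$r$, and all $y \in E^\fh_{i,r}$.
\end{defn}

In the stable case $i = 0$, and the $E^\fh_{0,r}$ are just the
eigenspaces of $\Gamma_\fh$ on $Y^H$.

\begin{thm}
\label{thm:denom}
Let $I \in K[X]^G$. Then $If$ is a covariant for every discrete
covariant $f : A \to Y$ if and only if $I$ is divisible by
$\prod_{\fh \in \mathcal R} \Delta_\fh^{k_\fh(Y)}$.
\end{thm}

The next lemma supplies discrete covariants with prescribed behaviour
near a point.

\begin{lem}
\label{lem:avg}
Let $c \in \fc$ have maximal ideal $\mathfrak m \subset K[\fc]$. Let
$g : A \to Y$ be an $N_c$-equivariant polynomial map, and let
$s \ge 1$. There is a discrete covariant $f$, and a polynomial
$\phi \in K[\fc]$ with $\phi(c) \ne 0$, such that
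$f \equiv \phi g \pmod{\mathfrak m^s}$.
\end{lem}

\begin{proof}
Choose $\phi$ non-zero at $c$ and vanishing to order at least $s$ at
the other points of the finite set $Nc$. Replacing $\phi$ by the
product of its $\Gamma_c$-translates we may assume it is
$N_c$-invariant. We take $f = \sum_{n \in N/N_c} n \cdot (\phi g)$.
Each term with $n \notin N_c$ is zero modulo $\mathfrak m^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denom}]
We may assume $I \ne 0$. Fix $\fh \in \mathcal R$. Since $I$ is
$\Gamma_\fh$-invariant, its order of vanishing along
$\fh \subset \fc$ is $\ell_\fh k$ for some integer $k$. By
Theorem~\ref{mainthm} it suffices to show that $If$ passes the tests
with wall $\fh$, for all $f$, if and only if $k \ge k_\fh(Y)$.

If $y \in E^\fh_{i,r}$ and $c \in \fh$ then
\begin{equation}
\label{eq:term}
(\alpha_\fh^r y)(c + t^d x) = \alpha_\fh(x_0)^r \, t^{d(i+r)} y(x_1).
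\end{equation}
Also $I(c + t^d x)$ is divisible by $t^{d \ell_\fh k}$, and for
general $c \in \fh$ by no higher power of $t$. Since
$K[\fc] = \bigoplus_r \alpha_\fh^r K[\fc]^{\Gamma_\fh}$, every
discrete covariant is a $K[\fc]$-linear combination of the maps
$\alpha_\fh^r y$ in~\eqref{eq:term}. So if $k \ge k_\fh(Y)$ then $If$
passes the tests.

For the converse fix a test and $y \in E^\fh_{i,r}$. Let $c \in \fh$
be general, so that $\Gamma_c = \Gamma_\fh$. We apply
Lemma~\ref{lem:avg} with $g = \alpha_\fh^r y$ and $s > i+r$. Then
$(If)(c + t^d x)$ is a non-zero multiple of
$t^{d(\ell_\fh k + i + r)} y(x_1)$, plus terms of higher order in $t$.
If $If$ passes the test then~\eqref{eq:k} must hold.
\end{proof}

When $H$ is finite the exponents can be read off from the highest
weight, up to a bounded error. We write $Y_\mu$ for the irreducible
representation with highest weight $\mu$, and $\la^+$ for the dominant
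conjugate of a cocharacter $\la$.

\begin{cor}
\label{cor:growth}
Suppose that $\charic K = 0$ and $H$ is finite. As $\mu$ runs over the
dominant weights with $Y_\mu^H \ne 0$ we have
\[ k_\fh(Y_\mu) = \max\Big( 0, \, \max_{(\fh,x,\la,d)}
   \frac{\langle \mu, \la^+ \rangle}{d \, \ell_\fh} \Big) + O(1). \]
\end{cor}

\begin{proof}
Since $H$ is finite we have $U = 0$. The largest $\la$-weight on
$Y_\mu$ is $\langle \mu,\la^+ \rangle$. So it suffices to find
$y \in Y_\mu^H$ with
$\wt_\la(y) \ge \langle \mu,\la^+ \rangle - O(1)$.

Let $\Lambda$ be the monoid of dominant weights, let $q = |H|$, and
let $\Sigma = \{\mu \in \Lambda : Y_\mu^H \ne 0\}$. The Cartan product
makes $\bigoplus_{\mu} Y_\mu$ an integral domain, so $\wt_\la$ is
additive on products. For general $y \in Y_\nu$ the product
$y_\nu = \prod_{h \in H} hy$ lies in $Y_{q\nu}^H$ and has
$\wt_\la(y_\nu) = \langle q\nu, \la^+ \rangle$. In particular
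$\Sigma + q\Lambda \subset \Sigma$. Since $K[\Lambda]$ is a finite
module over the noetherian ring $K[q\Lambda]$, it follows that
$\Sigma$ is a finite union of sets $\mu_j + q\Lambda$. We fix a
non-zero vector in each $Y_{\mu_j}^H$. Its products with the $y_\nu$
are the vectors required.
\end{proof}

\section{The elliptic normal quintic}
\label{sec:quintic}

In this section we assume only that $\charic K \ne 5$. Let $V$ and $W$
have bases $v_i$ and $w_i$ indexed by $\Z/5\Z$, and put
$G = \SL(V) \times \SL(W)$ and $X = \wedge^2 V \otimes W$. The Hesse
family $\fc = A$ consists of the models $a \sum \xi_i + b \eta$, where
\[ \xi_i = (v_{i+1} \wedge v_{i+4}) w_i, \qquad
   \eta = \textstyle\sum_i (v_{i+2} \wedge v_{i+3}) w_i. \]
We use $(a,b)$ as co-ordinates on $\fc$. The discriminant $\Delta$ has
integer coefficients \cite[Section~4]{Finv}. Its restriction to $\fc$
is $D^5$, where $D = ab(a^{10} - 11a^5b^5 - b^{10})$; see
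\cite[Section~2]{F}.

As in \cite[Section~4]{F} we use the torus $T \subset G$ whose
elements $(t_0,\ldots,t_4)$, with $\prod t_i = 1$, act by
$v_i \mapsto t_{i-1}t_{i+1} v_i$ and $w_i \mapsto t_i w_i$. Such an
element fixes $\eta$ and multiplies $\xi_i$ by
$t_i^2/(t_{i-1}t_{i+1})$. Let $\zeta$ be a primitive fifth root of
unity, and define in $T$
\[ z = (\zeta,\ldots,\zeta), \quad \sigma = (1,\zeta,\ldots,\zeta^4),
   \quad \la(t) = (t^{-2},1,t,t,1), \quad \rho = \la(\zeta). \]
Let $\tau, \iota \in G$ permute both bases by $i \mapsto i+1$ and
$i \mapsto -i$ respectively. We put
$H_0 = \langle z,\sigma \rangle$, and in this section $H$ denotes the
Heisenberg group $\langle H_0, \tau \rangle$. It fixes $\fc$
pointwise, whereas $\rho(a,b) = (\zeta a,b)$ and
$\iota(a,b) = (-a,-b)$.

We recall the following from \cite[Sections~2 and~3]{F}, taking
$\charic K = 0$. Every model in $X_\Delta$ is conjugate to one in
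$\fc$, and each point of $\fc_\Delta$ has stabiliser $H$. The
normaliser $N$ of $H$ preserves $\fc$, and
$N/H \cong \mu_5 \times \SL_2(\Z/5\Z)$ has order $600$. The factor
$\mu_5$ acts on $\fc$ by scalars, and the twelve lines $D=0$ (the
cusps of $X(5)$) are permuted transitively. In particular
$\rho,\iota \in N$.

The generators of $N$ given by \cite[Remark~2.3 and Lemma~3.1]{F} have
entries in $\mathcal O = \Z[1/5,\zeta]$, since
$\det(\zeta^{ij}) = \pm (\sqrt 5)^5$ and
$\sqrt 5 \in \mathcal O^\times$. So $N$ maps to $G(K)$ whenever
$\charic K \ne 5$. This map is injective. Indeed in characteristic $p$
the kernel is a normal $p$-subgroup, so it centralises $H$, and by
Schur's lemma it lies in $\mu_5 \times \mu_5$. As before, a discrete
covariant is an $N$-equivariant polynomial map $\fc \to Y$. If
$\charic K \ne 2,3$ these are Fisher's integer weight discrete
covariants.

Let $k(Y)$ be the least $k \ge 0$ such that $\Delta^k f$ is a
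covariant for every discrete covariant $f : \fc \to Y$. If
$Y^{H_0} = 0$ then every such $f$ is zero. Otherwise let $M(Y)$ be the
largest $\la$-weight on $Y^{H_0}$. We have $M(Y) \ge 0$, since the
product of the five $\tau$-conjugates of $\la$ is trivial.

\begin{thm}
\label{thm:quintic}
Suppose that $\charic K \ne 5$ and $Y^{H_0} \ne 0$.
\begin{enumerate}
\item A discrete covariant $f$ is a covariant if and only if
  $\la(a)^{-1} f(a,b)$ is a polynomial in $a$ and $b$.
\item We have $k(Y) = \lfloor M(Y)/5 \rfloor$.
\end{enumerate}
\end{thm}

For $\charic K \ne 2,3$ part (i) is a reformulation of
\cite[Theorem~4.4]{F}. The next lemma lets us include these two
characteristics.

\begin{lem}
\label{lem:torsor}
The map $\Phi : G \times \fc_\Delta \to X_\Delta$ is \'etale and
surjective, and its fibres are the $N$-orbits.
\end{lem}

\begin{proof}
We work with schemes over $\mathcal O$. The derivative of $\Phi$ at
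$(1,(a,b))$ has determinant $5^4 D(a,b)^4$ with respect to integral
bases \cite[proof of Lemma~3.3]{F}. So $\Phi$ is \'etale. Since $N$
acts freely, the affine scheme $Z = (G \times \fc_\Delta)/N$ is also
\'etale over $X_\Delta$. By the facts recalled above $Z \to X_\Delta$
is an isomorphism on generic fibres, and so by Zariski's main theorem
it is an open immersion. As $Z$ is affine, its complement has pure
codimension one in the regular scheme $X_\Delta$. The complement
misses the generic fibre, and the closed fibres are irreducible, so it
is a union of closed fibres. But $Z$ meets every closed fibre. Hence
$Z = X_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quintic}]
(i) The cocharacter $\la$ fixes $\fh = K\eta$. It has weight $-4$ on
$\xi_0$ and weight $1$ on the other $\xi_i$. So
$(\fh,\sum \xi_i,\la,1)$ is a test, with limit
$e = \xi_1 + \ldots + \xi_4$. The model $e + \eta$ is the one used in
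\cite[Theorem~4.4]{F}. In every characteristic it defines the rational
nodal quintic with parametrisation
$(s^5-t^5 : st^4 : s^2t^3 : -s^3t^2 : -s^4t)$. Its orbit under
$\GL(V) \times \GL(W)$ is therefore dense in $\{\Delta=0\}$, by
\cite[Theorem~4.4, Proposition~4.5 and Lemma~4.10]{Finv}, which hold
in all characteristics. This orbit is contained in $G(\fh+e)$, since
$b(e+\eta) = \la(b)(e + b\eta)$. So our single test is complete.

Lemma~\ref{lem:torsor} gives the conclusion of
Proposition~\ref{prop:frac}. The proof that (i) and (iii) of
Theorem~\ref{mainthm} are equivalent used only this conclusion and
completeness, and so it applies here.

(ii) Let $f_j$ be the component of $f$ of $\la$-weight $j$. It is zero
for $j > M(Y)$, because $f$ takes values in $Y^{H_0}$. Equivariance
under $\rho$ gives $f_j(\zeta a,b) = \zeta^j f_j(a,b)$, so $f_j$ is
divisible by $a^{j - 5\lfloor j/5 \rfloor}$. Since $a^5$ divides
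$\Delta$, part (i) gives $k(Y) \le \lfloor M(Y)/5 \rfloor$.

For the reverse inequality write $M = M(Y) = 5k_0 + r$ with
$0 \le r < 5$. We may assume $k_0 \ge 1$. We first find the stabiliser
$N_\eta$. The twelve lines $D=0$ are distinct in every characteristic
other than $5$. Using $\mu_5$ and $\iota$ we see that $N\eta$ has at
least $120$ points, or $60$ points if $\charic K = 2$. Since
$|N/H| = 600$, the group $N_\eta$ is generated by $H$ and $\rho$,
together with $\iota$ if $\charic K = 2$.

Let $\nu$ be a weight of $T$ on $Y^{H_0}$ with
$\langle \nu,\la \rangle = M$. Let $Y' \subset Y^{H_0}$ be the sum of
the weight spaces for the conjugates of $\nu$ under
$\langle \tau,\iota \rangle$. The cocharacter $\la$ commutes with
$\iota$, and $\rho$ commutes with $\tau$ modulo $H_0$. So $\rho$ acts
on $Y'$ as the scalar $\zeta^r$. No non-trivial character of $T$ is
fixed by $\tau$, and so $(Y')^H \ne 0$. We choose a non-zero vector
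$y \in (Y')^H$. If $\charic K = 2$ we choose it to be fixed by the
involution $\iota$, as we may.

Being $\tau$-invariant, $y$ has a non-zero component of $T$-weight
$\nu$ or $\iota\nu$. Hence $\wt_\la(y) = M$. The map $g = a^r y$ is
$N_\eta$-equivariant. The construction in Lemma~\ref{lem:avg}, with
$c = \eta$ and $s = 5$, gives a discrete covariant $f$ for which
$f_M(a,1)$ vanishes to order exactly $r$ at $a=0$. If $\Delta^k f$ is
a covariant then $5k + r \ge M$ by (i), and so $k \ge k_0$.
\end{proof}

Now let $\charic K = 0$. We write $[m_1m_2m_3m_4;n_1n_2n_3n_4]$ for
the irreducible representation of $G$ with these Dynkin labels. Thus
$X = [0100;1000]$ and $S^5W^* = [0000;0005]$. The central element $z$
acts trivially if and only if
\begin{equation}
\label{eq:adm}
\textstyle\sum_{i=1}^4 i\,(2m_i + n_i) \equiv 0 \pmod 5.
\end{equation}
If this fails then there are no non-zero discrete covariants. We put
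\begin{align*}
M_0 &= m_1 + 2m_2 + 2m_3 + m_4 + n_1 + 2n_2 + 2n_3 + 2n_4, \\
B &= \{(1,0),(0,1),(1,1),(3,0),(0,3)\}.
\end{align*}
If $(m_1 + n_3, m_4 + n_1) \notin B$ we put $\eps = 0$. Otherwise we
put $\eps = 1$, with the following exceptions, in which $m,n \ge 0$.
\begin{equation}
\label{eq:exc}
\begin{array}{ll}
{[1001;000n]} & \eps = 2, \\
{[00m0;001n]} & \eps = 2, \\
{[0m00;100n]} \quad & \eps = 2 \text{ if } m \ge 1, \quad
                \eps = 3 \text{ if } m = 0.
\end{array}
\end{equation}

\begin{thm}
\label{thm:formula}
Let $\charic K = 0$, and let $Y$ be an irreducible representation
satisfying~\eqref{eq:adm}. Then $M(Y) = M_0 - \eps$, and so
$k(Y) = \lfloor (M_0 - \eps)/5 \rfloor$.
\end{thm}

\begin{proof}
We order the bases as follows. The rows give the weight of $\la$, and
the exponent of $\zeta$ in the action of $\sigma$.
\[ \begin{array}{c|rrrrr|rrrrr}
 & v_2 & v_3 & v_0 & v_1 & v_4 & w_2 & w_3 & w_1 & w_4 & w_0 \\ \hline
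\la & 1 & 1 & 0 & -1 & -1 & 1 & 1 & 0 & 0 & -2 \\
\sigma & -1 & 1 & 0 & 2 & -2 & 2 & -2 & 1 & -1 & 0
\end{array} \]
We write the weights of the diagonal torus of $G$ as
$(x_1,\ldots,x_5;y_1,\ldots,y_5)$ in this order. Then $\la$ is
dominant and its value on the highest weight of $Y$ is $M_0$. We say
that a weight has {\em depth} $j$ if $\la$ takes the value $M_0 - j$
on it. Its {\em type} is
\[ (p,q) = \big( |x_1-x_2| + |y_3-y_4|, \; |x_4-x_5| + |y_1-y_2| \big). \]
The highest weight has type $(m_1+n_3,m_4+n_1)$.

The exponent for $\sigma$ on a weight is
$-(x_1-x_2) + (y_3-y_4) + 2(x_4-x_5) + 2(y_1-y_2)$. These four
differences correspond to four commuting copies of $\SL_2$, each
centralising $\la$. So from a weight of $Y$ of type $(p,q)$ we obtain
weights of the same depth with exponent $i+2j$, for all
$i \in \{-p,-p+2,\ldots,p\}$ and $j \in \{-q,-q+2,\ldots,q\}$. The
original weight is among them. For $p = 0,1,2,3$ the values of $i$ mod
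$5$ form the sets $\{0\}$, $\{\pm1\}$, $\{0,\pm2\}$,
$\{\pm1,\pm2\}$, and for $p \ge 4$ all residues occur. Hence
$i + 2j \equiv 0 \pmod 5$ is soluble if and only if $(p,q) \notin B$.
Call such a type {\em good}. We must show that $\eps$ is the least
depth of a weight of good type.

The weights of depth $0$ are those of the module generated by the
highest weight vector under our four copies of $\SL_2$. Their types
are obtained from that of the highest weight by lowering $p$ and $q$
by even amounts. This operation preserves $B$. So there is a good type
at depth $0$ if and only if $\eps = 0$.

From now on the highest weight has type in $B$. If a Dynkin label is
positive then subtracting the root shown below from the highest weight
gives a weight of $Y$ of depth $1$. Here $ij$ stands for the root that
is $1$ in position $i$ and $-1$ in position $j$, for the relevant
factor of $G$.
{\small
\[ \begin{array}{c|cccc|ccc}
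\text{label} & m_1 & m_2 & m_3 & m_4 & n_1 & n_2 & n_3 \\ \hline
\text{root} & 13 & 23 & 34 & 35 & 13 & 23 & 24 \\
\text{change of type} & (-1,0) & (1,0) & (0,1) & (0,-1)
 & (1,-1) & (1,1) & (-1,1)
\end{array} \]}
So we reach a good type at depth $1$ provided that one of the
following labels is positive.
\[ \begin{array}{c|c|c|c|c}
(3,0) & (0,3) & (1,1) & (1,0) & (0,1) \\ \hline
m_1,n_3 & m_4,n_1 & m_2,m_3,n_1,n_2,n_3 & m_1,m_2,n_2 & m_3,m_4,n_2
\end{array} \]
This always happens for types $(3,0)$ and $(0,3)$. For the other three
types the remaining cases are the three families~\eqref{eq:exc}, in
that order.

For these families we list the types that occur in each tensor factor.
Depths and types add under the tensor product. In the table $m \ge 1$,
and dots indicate that other types may occur.
\[ \begin{array}{l|c|c|c|c}
 & \text{depth } 0 & \text{depth } 1 & \text{depth } 2
 & \text{depth } 3 \\ \hline
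V : [1001] & (1,1) & (1,0),(0,1) & (0,0),\ldots & \ldots \\
V : [00m0] & (0,0) & (0,1) & \ldots & \ldots \\
V : [0m00] & (0,0) & (1,0) & \ldots & \ldots \\
W : [000n] & (0,0) & \text{none} & \ldots & \ldots \\
W : [001n] & (1,0) & (0,1) & (0,0),\ldots & \ldots \\
W : [100n] & (0,1) & (1,0) & (1,1) \text{ or none} & (0,0),\ldots
\end{array} \]
The first row is the adjoint representation. In the next two rows the
weights are the integer vectors with entries between $0$ and $m$, and
with sum $3m$ or $2m$. In the last three rows the weights are those of
$S^nW^*$, $\wedge^2W^* \otimes S^nW^*$ and $W \otimes S^nW^*$.

In all three families every type at depth $1$ lies in $B$. In the
first two the good type $(0,0)$ occurs at depth $2$. In the third, if
$m \ge 1$ then the good type $(1,0)+(1,0)$ occurs at depth $2$. If
$m=0$ then the first good type is at depth $3$. Hence
$M(Y) = M_0 - \eps$, and Theorem~\ref{thm:quintic}(ii) gives $k(Y)$.
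\end{proof}

For example $k(Y) = 1$ for $Y = S^5V$, $S^5V^*$, $S^5W$, and
$k(S^5W^*) = 2$. This is consistent with the divisibility conditions
in the proof of \cite[Proposition~5.2]{F}. For the representations
used there to describe the covering map we get $k(S^{5d}W) = d$. We
also obtain the analogue of Broer's theorem.

\begin{cor}
\label{cor:small}
Let $\charic K = 0$, and let $Y$ be an irreducible representation
satisfying~\eqref{eq:adm}. Every discrete covariant for $Y$ is a
covariant if and only if $Y$ is one of the following $34$
representations.
{\small
\[ \begin{array}{c|lllll}
M_0 \\ \hline
0 & [0000;0000] \\
2 & [1001;0000] \\
3 & [2000;1000] & [0001;2000] & [1000;0010] & [0001;0100] & [0100;1000] \\
  & [0000;1001] \\
4 & [1000;3000] & [0003;1000] & [2002;0000] & [2010;0000] & [0102;0000] \\
  & [0002;0001] & [0000;2010] & [1000;1100] & [0011;1000] & [0110;0000] \\
  & [0010;0001] & [0000;0110] \\
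5 & [1010;0100] & [1200;0000] & [1100;0001] & [1000;0002] & [0021;0000] \\
  & [0101;0010] & [0001;0011] & [0010;1010] & [0000;1200] & [3100;0000] \\
  & [3000;0001] & [0013;0000] & [0000;3100] \\
6 & [0020;0010]
\end{array} \]}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:formula} we need $M_0 \le 4 + \eps$. The table
lists all solutions of~\eqref{eq:adm} with $M_0 \le 4$, and those with
$M_0 = 5$ and $(m_1+n_3,m_4+n_1) \in B$. The only solution with
$M_0 = 6$ in the families~\eqref{eq:exc} is $[0020;0010]$. The only
candidate with $M_0 = 7$ and $\eps = 3$ is $[0000;1003]$, and this
does not satisfy~\eqref{eq:adm}.
\end{proof}

The list contains the eight representations in
\cite[Proposition~5.1]{F}. It also contains the two adjoint
representations, for which $Y^H = 0$.

\section{Examples}
\label{sec:ex}

In this section $K = \C$.

\begin{example}
Let $X = \fg$ be the adjoint representation of a semisimple group.
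Then $\fc$ is a Cartan subalgebra, $H$ is a maximal torus, and the
walls are the kernels $\fh$ of the roots $\beta$. We have
$X_\fh = \fh \oplus \mathfrak{sl}_2$, so $\NN_\fh$ is irreducible and
we need one test for each $\fh \in \mathcal R$. We take $x$ to be the
coroot, $d = 2$, and $\la$ a cocharacter of this $\SL_2$ for which $x$
is a sum of vectors of weights $2$ and $-2$.

Let $f^{(j)}$ be the component of $f$ in the $\SL_2$-isotypic part of
$Y$ of type $S^{2j}\C^2$. A non-zero $H$-fixed vector in this part has
$\wt_\la = 2j$. So Theorem~\ref{mainthm} says that $f$ is a covariant
if and only if $\beta^j$ divides $f^{(j)}$ for all $\beta$ and $j$.
This is equivalent to \cite[Theorem~2]{KNV}. The reflection acts on
these vectors by $(-1)^j$. So if $Y^H \ne 0$ then
$k_\fh(Y) = \lfloor j/2 \rfloor$, where $j$ is the largest integer
such that $j\beta$ is a weight of $Y$. In particular every discrete
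covariant is a covariant if and only if twice a root is never a weight
of $Y$. This is Broer's theorem \cite{Broer}.
\end{example}

\begin{example}
Let $G = \SL_9/\mu_3$ and $X = \wedge^3 \C^9$, the Vinberg
representation studied in \cite{VE}. We write $e_{ijk}$ for
$e_i \wedge e_j \wedge e_k$. A Cartan subspace has basis
\begin{align*}
p_1 &= e_{123} + e_{456} + e_{789}, & p_2 &= e_{147} + e_{258} + e_{369}, \\
p_3 &= e_{159} + e_{267} + e_{348}, & p_4 &= e_{168} + e_{249} + e_{357}.
\end{align*}
The group $H$ is finite, and there is a single orbit of $40$ walls,
with $\ell_\fh = 3$. For $\fh = \langle p_2,p_3,p_4 \rangle$ we have
$X_\fh = \fh \oplus \langle e_{123},e_{456},e_{789} \rangle$, and
$\NN_\fh$ is the union of the three co-ordinate planes in the second
summand. These are permuted by the element $e_i \mapsto e_{i+3}$
of~$H$.

So the single test with $x = p_1$, $d = 3$ and
$\la(t) = \operatorname{diag}(t,t,t,t,t,t,t^{-2},t^{-2},t^{-2})$ is
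complete. A discrete covariant $f$ is a covariant if and only if
\[ \la(t)^{-1} f(t^3 p_1 + c_2p_2 + c_3p_3 + c_4p_4) \]
is a polynomial in $t,c_2,c_3,c_4$. By Corollary~\ref{cor:growth}, if
$Y_\mu^H \ne 0$ then the optimal power of $\Delta$ is
\[ \big(\mu_1 + \ldots + \mu_6 - 2(\mu_7+\mu_8+\mu_9)\big)/9 + O(1). \]
\end{example}

Our last example shows that the equivalence of (i) and (ii) in
Theorem~\ref{mainthm} does not extend to all polar representations.

\begin{example}
Let $G = \SL_2 \times \Gm$ act on $X = \C^2 \oplus \C^2 \oplus \C$ by
\[ (g,s)(p,q,y) = (s\,gp,\; gq,\; s^{-1}y). \]
The action is simply transitive on each non-zero level set of the
invariant $y \det(p,q)$. So $X$ is stable and polar, with $\fc$
spanned by $x = (e_1,e_2,1)$. Let $Y = S^4\C^2$, with $\Gm$ acting
trivially. The rational map
\[ F(p,q,y) = \frac{y^2 p^3 q}{\det(p,q)} \]
is $G$-equivariant, and restricts to the discrete covariant
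$f(tx) = t^4 e_1^3 e_2$. Since $G\fc$ is dense and $F$ has a pole, $f$
is not a covariant.

Nevertheless $f$ satisfies condition (ii). Write
$\la(t)^{-1} = (\la'(t),t^b)$, where $\la'$ has weights $\pm n$. Let
$a(t) = \phi(t) x$, where $\phi$ vanishes to order $d$ at $0$, and put
$(p,q,y) = \la(t)^{-1}a(t)$. The orders at $t=0$ are
\[ \ord p = d+b \pm n, \quad \ord q = d \pm n, \quad \ord y = d-b,
   \quad \ord \det(p,q) = 2d+b. \]
If the two signs are opposite then $\ord F = 2\ord y + 2\ord p$, and
if they are equal then $\ord F = 4\ord q$. So whenever $(p,q,y)$ has a
limit as $t \to 0$, so does $F(p,q,y) = \la(t)^{-1} f(a(t))$.
\end{example}

\end{document}
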